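\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{hal}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\SS}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\newcommand{\iso}{\xrightarrow{\,\sim\,}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CAlg}{\mathsf{CAlg}}
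\newcommand{\Free}{\mathsf{Free}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\SPEC}{\mathsf{Spec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\begin{abstract}\noindent
Fix a commutative ring $k$ and a type of algebras, such as the algebras over an operad. We determine all rules which attach an $R$-module to every such algebra over every commutative $k$-algebra $R$ and commute with base changes and with isomorphisms. They are automatically functorial in all homomorphisms, they preserve sifted colimits, and they correspond to the representations of the automorphism group of the free algebra of countable rank. In characteristic zero they are the right modules over the operad. This answers a question of Brandenburg about commutative algebras. The automatic functoriality holds for the spectrum of every cocomplete tensor category.
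\end{abstract}

\title[Operations on groupoids of algebras]{Operations on groupoids of algebras\\are given by operad modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a commutative ring $k$. Many constructions attach an $R$-module $F_R(A)$ to every commutative algebra $A$ over every commutative $k$-algebra $R$, together with coherent isomorphisms
\[F_R(A)\otimes_R S \iso F_S(A\otimes_R S).\]
Examples are the tensor powers of $A$, the differential forms $\Omega^n_{A/R}$ and the modules of principal parts. More generally, a functor $V:\FinSet^{\op}\to\Mod(k)$ yields the construction
\[A\mapsto \int^{c\in\FinSet} V(c)\otimes_k A^{\otimes c}.\]
Brandenburg \cite{B16} calls such constructions \emph{operations} when they are functorial in $A$, and he asks whether all operations arise from this formula. We prove that they do in characteristic zero, and that the same holds for the algebras over any operad. Moreover, functoriality need not be assumed. It is enough that $F_R(A)$ is compatible with \emph{isomorphisms} of algebras, which means that $F$ is a quasi-coherent module on the moduli stack of algebras in the usual sense, a stack in groupoids. We mark the passage to groupoids by the symbol $\simeq$.

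\begin{hal}
Suppose that $k$ is a $\IQ$-algebra, and let $\O$ be a coloured $k$-linear operad. Then $V\mapsto V\circ_\O\square$ is an equivalence between the category of right $\O$-modules and the category of quasi-coherent modules on $\Alg_\O^{\simeq}$. In particular,
\[[\FinSet^{\op},\Mod(k)]\simeq\Qcoh(\CAlg)\simeq\Qcoh(\CAlg^{\simeq}).\]
\end{hal}

See Theorem \ref{operad}; throughout, sets of colours are countable. Example \ref{frob} shows that the assumption on $k$ is necessary for commutative algebras. Our main result is a classification which needs no such assumption. It applies to every \emph{theory} $T$ in the sense of Definition \ref{theory}, which includes all operads as well as structures like divided power algebras.

\begin{hal}
For every commutative ring $k$ and every theory $T$, the following categories are equivalent, and they are Grothendieck abelian:
\begin{enumerate}
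\item quasi-coherent modules on the stack in groupoids $\Alg_T^{\simeq}$;
\item operations $\Alg_T\to\Mod$, functorial in all homomorphisms;
\item representations of the group functor of all automorphisms of the free $T$-algebra of countably infinite rank;
\item right $T$-modules in the category of direct sums of strict polynomial functors.
\end{enumerate}
Every operation preserves filtered colimits and reflexive coequalizers.
\end{hal}

This is Theorem \ref{main}. Thus a construction on all algebras can be prescribed freely on a single algebra, subject only to equivariance. For instance, in characteristic zero the representations of $\Aut(k[x_1,x_2,\dotsc])$ are the functors $\FinSet^{\op}\to\Mod(k)$. It also follows that the groupoids of algebras, and even this one group, determine the categories of algebras (Corollary \ref{morita}).

In \cite{B16} the operations on finitely generated modules over $\IQ$-algebras were classified, building on work of Macdonald \cite{M80}. The conjecture made there for arbitrary modules is contained in the case of a trivial operad. The functors associated to right modules over an operad are studied in \cite{KM01,F09}, where it is shown that they preserve sifted colimits. The closest result on the representation-theoretic side is due to Sam, Snowden and Tosteson \cite{SST22}. Over a field of characteristic zero, they identify right $\O$-modules with the \emph{polynomial} representations of the derivations of the free algebra of countable rank, of its endomorphisms, and of the category of finitely generated free algebras. Polynomial means there, by definition, a subquotient of a sum of tensor powers of the standard representation. The last step in the proof of our first theorem is a Schur--Weyl duality of this kind. What is new is that no polynomiality, continuity, finiteness or functoriality is assumed, and that the base ring is arbitrary in the second theorem. A different universal property of strict polynomial functors, with respect to exact tensor functors, was found by Touz\'e \cite{T26}.

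The question in \cite{B16} comes from Tannaka duality \cite{B14,BC14}. A cocomplete tensor category $\C$ has a spectrum $\SPEC(\C)$, whose $R$-points are the tensor functors $\C\to\Mod(R)$, and $\C$ is called \emph{stacky} if it can be recovered as $\Qcoh(\SPEC(\C))$. Morphisms of tensor functors need not be invertible, so this theory has been formulated with stacks in categories. We show that the non-invertible morphisms never carry additional information.

\begin{hal}
For every cocomplete $k$-linear tensor category $\C$, restriction is an equivalence
\[\Qcoh(\SPEC(\C))\iso\Qcoh(\SPEC(\C)^{\simeq}).\]
If $k$ is a $\IQ$-algebra, the class of locally presentable stacky tensor categories is closed under freely adjoining an algebra over an operad.
\end{hal}

See Corollary \ref{allC} and Theorem \ref{relative}. The first statement is a linear analogue of the fact that a topos can be recovered from a groupoid of its points once the groupoid is given a topology \cite{JT84,BM98,AF13}. Our proof uses profinite families of points, in the spirit of Makkai's and Lurie's work on ultracategories \cite{M87,L18}. The other main tool is the deformation to the normal cone \cite[Chapter 5]{F98}, combined with the observation from \cite[Section 4]{B16} that operations transport gradings. We do not obtain an intrinsic characterization of all stacky tensor categories.

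\section*{Organization of the paper}

Section \ref{sec:op} contains the definitions. Section \ref{sec:groupoid} extends operations from isomorphisms to all morphisms and treats filtered colimits. Reflexive coequalizers are the subject of Section \ref{sec:cont}. In Section \ref{sec:aut} we compare operations with representations of automorphism groups. The classification is completed in Section \ref{sec:class} and applied to tensor categories in Section \ref{sec:stacky}.

\section{Operations}\label{sec:op}

The letters $R$ and $S$ always denote commutative $k$-algebras. Large categories of functors are understood in a larger universe.

\begin{defi}
A \emph{prestack} is a pseudofunctor $\X:\CAlg(k)\to\CAT$. We write $x\mapsto x_S$ for the base change $\X(R)\to\X(S)$ and suppress the coherence isomorphisms. As in \cite[Section 2]{B16}, an \emph{operation} $F:\X\to\Y$ is a pseudonatural transformation. It consists of functors $F_R:\X(R)\to\Y(R)$ and natural isomorphisms $F_R(x)_S\cong F_S(x_S)$ which respect identities and compositions of ring homomorphisms. We often omit the index $R$. Operations and modifications form a category $[\X,\Y]$. We put $\Qcoh(\X)=[\X,\Mod]$; its colimits and tensor products are pointwise. The prestack $\X^{\simeq}$ has the same objects as $\X$, but only the isomorphisms.
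\end{defi}

\begin{defi}
We call a prestack $\X$ \emph{ind-complete} if the functors $\X(R\times S)\to\X(R)\times\X(S)$ are equivalences, and the categories $\X(R)$ have filtered colimits which are preserved by base change.
\end{defi}

\begin{ex}\label{spec}
By a \emph{tensor category} we mean a cocomplete $k$-linear symmetric monoidal category whose tensor product is linear and cocontinuous in each variable. \emph{Tensor functors} are linear, cocontinuous and strong symmetric monoidal. Let $\SPEC(\C)(R)$ be the category of tensor functors $\C\to\Mod(R)$ and monoidal natural transformations. A pointwise filtered colimit of tensor functors is a tensor functor. Hence $\SPEC(\C)$ is ind-complete.
\end{ex}

\begin{defi}\label{theory}
Let $I$ be a countable set of \emph{colours}, and put $\Mod^I(R)=\Mod(R)^I$. Elements, kernels and surjections in $\Mod^I(R)$ are understood componentwise. An object is \emph{finite free} if its components are free of finite total rank. A \emph{theory} is an operation $T:\Mod^I\to\Mod^I$ with morphisms of operations $\id\to T$ and $T\circ T\to T$ which make it a monad. The categories of $T_R$-algebras form a prestack $\Alg_T$. We let $\Free_T(R)\subseteq\Alg_T(R)$ be the full subcategory of the free algebras $T(M_R)$ with $M\in\Mod^I(k)$ finite free.
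\end{defi}

\begin{ex}
Every $I$-coloured operad $\O$ in $\Mod(k)$ defines a theory, its free algebra monad. This covers commutative, associative, Poisson and differential graded algebras, and pairs consisting of an algebra and a module. Lie algebras with $[x,x]=0$ and non-unital divided power algebras also come from theories.
\end{ex}

\begin{rem}\label{cited}
We use three standard facts.
\begin{enumerate}
\item A functor between categories with filtered colimits preserves them if it preserves colimits of chains indexed by limit ordinals \cite[Theorem 1.5, Corollary 1.7]{AR94}.
\item A functor between cocomplete categories preserves sifted colimits if and only if it preserves filtered colimits and reflexive coequalizers \cite[Chapter 7]{ARV11}.
\item Functors from a many-sorted variety of algebras to a cocomplete category which preserve sifted colimits are equivalent, by restriction, to arbitrary functors on the finitely generated free algebras \cite[Chapter 4]{ARV11}.
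\end{enumerate}
\end{rem}

\begin{rem}\label{variety}
Suppose that each $T_R$ preserves sifted colimits; Corollary \ref{free} will show that this is automatic. Then $\Alg_T(R)$ is a many-sorted variety, and its sifted colimits are computed on underlying modules. Base change preserves sifted colimits and free algebras, hence all colimits. In particular, $\Alg_T$ is ind-complete.

For a set $K$ of elements of an algebra $A$, let $A/(K)$ be the universal algebra under $A$ in which they vanish. This is a coequalizer, so its formation commutes with base change, and $A\to A/(K)$ is surjective. A surjection $A\to B$ with kernel $K$ is the coequalizer of its kernel pair, so that $B=A/(K)$.
\end{rem}

The next example shows that automatic functoriality depends on the presence of infinitely generated objects.

\begin{ex}
Let $k\neq0$. The zeroth Fitting ideal gives an operation $F(M)=R/\mathrm{Fit}_0(M)$ on the groupoids of finitely presented modules, and automorphisms act trivially on it. Suppose that it extends to all homomorphisms. The endomorphism $t$ of $k[t]$ then acts on $F_{k[t]}(k[t])=k[t]$ by a polynomial which becomes $1$ after inverting $t$, hence by $1$. Setting $t=0$, we find that the identity of $F_k(k)=k$ factors through $F_k(0)=0$, which is absurd.
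\end{ex}

\section{Operations on groupoids}\label{sec:groupoid}

In this section $\X$ is an ind-complete prestack. We will encode a morphism of $\X(R)$ as a single object over a larger ring.

\begin{defi}
For a non-empty profinite space $Y$, let $R(Y)$ be the ring of locally constant functions $Y\to R$. A \emph{family} over $Y$ is an object $\xi\in\X(R(Y))$. Base change gives pullbacks $g^*\xi$ along continuous maps $g:Y'\to Y$, \emph{fibres} $\xi(y)\in\X(R)$, and the \emph{constant family} $x_Y$ of an object $x\in\X(R)$. An element $s$ of a family of modules is called a \emph{section}, and its image in the fibre at $y$ is denoted by $s(y)$.
\end{defi}

\begin{rem}\label{sections}
The evaluation $R(Y)\to R$ at $y$ is surjective, and its kernel is generated by the characteristic functions of the clopen sets not containing $y$. Hence every element of a fibre extends to a section, and two sections which agree at $y$ agree near $y$. The sections of $M_Y$ are the locally constant functions $Y\to M$.

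Let $F:\X^{\simeq}\to\Mod$ be an operation. Then $F(\xi)$ is a family of modules with fibres $F(\xi(y))$. A section $s$ of $F(\xi)$ pulls back to a section $g^*s$ of $F(g^*\xi)$. The coherence of the base change isomorphisms gives $(g^*s)(y')=s(g(y'))$.
\end{rem}

\begin{defi}
Let $L$ be a totally ordered set with least element $0$, and let $x:L\to\X(R)$ be a diagram. For a locally constant map $r:Y\to L$, the ring $R(Y)$ is the finite product of the rings $R(r^{-1}(l))$, where $l$ runs over the values of $r$. So there is a family $x\langle r\rangle$ which is constant with fibre $x_l$ on $r^{-1}(l)$. It is functorial in $r$ for the pointwise order, and it commutes with pullbacks.

Let $U=(U_l)_{l\in L}$ be a decreasing system of open subsets of $Y$ with $U_0=Y$. Call $r$ \emph{admissible} if $y\in U_{r(y)}$ for all $y$. The admissible maps form a directed set, and we put
\[x\langle U\rangle=\colim_{r\text{ admissible}}x\langle r\rangle.\]
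\end{defi}

\begin{lemma}\label{pullback}
For every continuous map $g:Y'\to Y$, the canonical morphism $g^*x\langle U\rangle\to x\langle g^{-1}U\rangle$ is an isomorphism. In particular, the fibre of $x\langle U\rangle$ at $y$ is the colimit of the $x_l$ with $y\in U_l$, and these isomorphisms induce the identity on fibres.
\end{lemma}

\begin{proof}
Base change preserves filtered colimits, so $g^*x\langle U\rangle=\colim_r x\langle rg\rangle$. It suffices to show that every admissible $r'$ on $Y'$ is bounded by some $rg$. For each of the finitely many values $l$ of $r'$, choose a clopen set $V_l\subseteq U_l$ containing the compact set $g(r'^{-1}(l))$. Then $r(y)=\max(\{0\}\cup\{l:y\in V_l\})$ is admissible, and $r'\leq rg$. The canonical morphisms are compatible with compositions of continuous maps. The remaining claims follow by applying this to the inclusions of points.
\end{proof}

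\begin{rem}\label{finite}
If $L$ is finite, $U$ is given by a map $q:Y\to L$ for which the sets $U_l=\{q\geq l\}$ are open. We then write $x\langle q\rangle$ for $x\langle U\rangle$. Its fibre at $y$ is $x_{q(y)}$. If $q$ takes values in a subset $L'\subseteq L$, we may replace $L$ by $L'$. Indeed, rounding up shows that the $L'$-valued admissible maps are cofinal.
\end{rem}

Let $\IN^+=\IN\cup\{\infty\}$ be the one-point compactification. We regard a morphism $f:x_0\to x_1$ of $\X(R)$ as a diagram on $\{0<1\}$ and put $\xi_f=x\langle q\rangle$, where $q(\infty)=0$ and $q(n)=1$ for $n\in\IN$. This family over $\IN^+$ has fibre $x_0$ at $\infty$ and fibre $x_1$ elsewhere.

\begin{lemma}\label{constant}
Let $F:\X^{\simeq}\to\Mod$ be an operation and $s$ a section of $F(\xi_f)$. The sequence $s(0),s(1),\dotsc$ in $F(x_1)$ is eventually constant, and its eventual value only depends on $s(\infty)\in F(x_0)$.
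\end{lemma}

\begin{proof}
The shift $\tau(n)=n+1$, $\tau(\infty)=\infty$ is continuous and satisfies $q\tau=q$. Lemma \ref{pullback} gives an \emph{isomorphism} $\tau^*\xi_f\cong\xi_f$ which is the identity on fibres. Hence $\tau^*s$ becomes a section of $F(\xi_f)$ with values $s(n+1)$ at $n$ and $s(\infty)$ at $\infty$. By Remark \ref{sections} it agrees with $s$ near $\infty$, so $s(n+1)=s(n)$ for large $n$. The same remark gives the last claim.
\end{proof}

\begin{thm}\label{functorial}
For every ind-complete prestack $\X$, the restriction functor $\Qcoh(\X)\to\Qcoh(\X^{\simeq})$ is an isomorphism of categories.
\end{thm}

\begin{proof}
Let $F:\X^{\simeq}\to\Mod$ be an operation. For $f:x_0\to x_1$, Lemma \ref{constant} defines an $R$-linear map $f_*:F(x_0)\to F(x_1)$, which sends $s(\infty)$ to the eventual value of $s(n)$.

The admissible map $r=0$ gives a morphism $\kappa:(x_0)_{\IN^+}\to\xi_f$, whose fibre is the identity at $\infty$ and $f$ elsewhere. If $f$ is invertible, so are all transition maps in the colimit defining $\xi_f$, and hence so is $\kappa$. Therefore $F(\kappa)$ is defined in two cases: when $f$ is invertible, and when $F$ is given as an operation on all of $\X$. In both cases, applying $F(\kappa)$ to constant sections shows that $f_*=F(f)$. So $f\mapsto f_*$ extends $F$, and it is the only possible extension.

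Next consider $x_0\xrightarrow{f}x_1\xrightarrow{f'}x_2$. Define $q:\IN^+\times\IN^+\to\{0<1<2\}$ by
\[q(\infty,\infty)=0,\qquad q(m,\infty)=1\quad(m<\infty),\qquad q(m,n)=2\quad(n<\infty).\]
The sets $\{q\geq l\}$ are open. Given $v\in F(x_0)$, choose a section $s$ of $F(x\langle q\rangle)$ with $s(\infty,\infty)=v$. We pull it back in three ways, using Lemma \ref{pullback} and Remark \ref{finite}. Along $m\mapsto(m,\infty)$ we obtain the family $\xi_f$, so $s(m,\infty)=f_*v$ for large $m$. Along $n\mapsto(m,n)$, with $m<\infty$ fixed, we obtain $\xi_{f'}$. So there is an integer $n_m\geq m$ with $s(m,n_m)=f'_*s(m,\infty)$. Finally, the map $m\mapsto(m,n_m)$, $\infty\mapsto(\infty,\infty)$ is continuous, and along it we obtain $\xi_{f'f}$. So $s(m,n_m)=(f'f)_*v$ for large $m$. This proves $(f'f)_*=f'_*f_*$.

For $R\to S$, the base change of $\xi_f$ to $S(\IN^+)$ is $\xi_{f_S}$, compatibly with fibres. A section $s$ therefore gives a section of $F(\xi_{f_S})$ with values $s(y)\otimes1$. Hence $(f_S)_*(v\otimes1)=f_*v\otimes1$, and the base change isomorphisms of $F$ are natural in all morphisms. We have constructed an operation on $\X$. A morphism $F\to F'$ in $\Qcoh(\X^{\simeq})$ maps sections of $F(\xi_f)$ to sections of $F'(\xi_f)$ and commutes with taking values, so it commutes with $f_*$.
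\end{proof}

\begin{thm}\label{filtered}
If $\X$ is ind-complete and $F:\X\to\Mod$ is an operation, then every $F_R$ preserves filtered colimits.
\end{thm}

\begin{proof}
By Remark \ref{cited}(1), it suffices to consider a diagram $(x_\alpha)_{\alpha<\lambda}$ for a limit ordinal $\lambda>0$. Let $x_\lambda$ be its colimit. The interval of ordinals $Y=[1,\lambda]$ is profinite in the order topology. Put $U_\alpha=[\alpha+1,\lambda]$ and $\xi=x\langle U\rangle$. The fibre of $\xi$ is $x_\alpha$ at $\alpha+1$, and it is $x_\lambda$ at $\lambda$. There are morphisms
\[(x_0)_Y\to\xi\to(x_\lambda)_Y\]
whose fibres are the structure maps of the diagram and of its colimit.

Extend a given $v\in F(x_\lambda)$ to a section $s$ of $F(\xi)$. Its image in $F(x_\lambda)_Y$ is a locally constant function with value $v$ at $\lambda$. So $v$ is the image of $s(\alpha+1)\in F(x_\alpha)$ for large $\alpha$. Thus $\colim F(x_\alpha)\to F(x_\lambda)$ is surjective.

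Suppose that $v\in F(x_\beta)$ maps to zero in $F(x_\lambda)$. Discarding an initial segment, we may assume $\beta=0$. The image of the constant section $v$ in $F(\xi)$ vanishes at $\lambda$, hence at $\alpha+1$ for large $\alpha$. So $v$ maps to zero in $F(x_\alpha)$.
\end{proof}

\section{Continuity of operations}\label{sec:cont}

Let $T$ be a theory and $F:\Alg_T\to\Mod$ an operation. Until Corollary \ref{free} we assume that $T$ preserves sifted colimits. We need gradings in which the base ring is graded as well.

\begin{defi}
For a prestack $\X$, let $\int\X$ be the category of pairs $(R,x)$ with $x\in\X(R)$. A morphism $(R,x)\to(S,y)$ consists of a homomorphism $R\to S$ and a morphism $x_S\to y$. Let $H$ be $\IN$ or $\IZ$, so that the monoid algebra $R[H]$ is $R[u]$ or $R[u^{\pm1}]$. Then $(R,x)\mapsto(R[H],x_{R[H]})$ is a comonad on $\int\X$, with counit $u\mapsto1$ and comultiplication $u\mapsto uu'$. We call its coalgebras \emph{$H$-graded objects}, and their morphisms \emph{graded}.
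\end{defi}

\begin{rem}\label{graded}
For $\X=\Mod$ these are the usual graded modules over graded $k$-algebras: the coaction multiplies elements of degree $n$ by $u^n$. A $T$-algebra given by generators and homogeneous relations is graded by the same formula, since the coaction can be defined, and its axioms checked, on generators.

The base change isomorphisms of $F$ define a functor $\int\Alg_T\to\int\Mod$ over $\CAlg(k)$. By their coherence, this functor commutes with the comonads. So $F$ takes graded algebras to graded modules over the same graded ring, and graded morphisms to graded morphisms. It preserves trivial gradings and is compatible with the inclusion $\IN\subseteq\IZ$. For trivially graded base rings this argument appears in \cite[Section 4]{B16}.
\end{rem}

\begin{lemma}\label{surj}
If $\pi:A\to B$ is a surjection in $\Alg_T(R)$, then $F(\pi)$ is surjective.
\end{lemma}

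\begin{proof}
Let $K=\ker\pi$, and consider the algebra $B'=A[s]/(sK)$ over $R[s]$. It is $\IN$-graded with $A$ in degree $0$ and $s$ in degree $1$. The graded homomorphism $A[s]\to B'$ specializes to the identity of $A$ at $s=0$, and to $\pi$ at $s=1$. Hence the cokernel $Q$ of $F(A)[s]\to F(B')$ is an $\IN$-graded $R[s]$-module with $Q=sQ$. By induction on the degree, $Q=0$. The cokernel of $F(\pi)$ is $Q/(s-1)Q$.
\end{proof}

\begin{thm}\label{sifted}
Every $F_R$ preserves sifted colimits.
\end{thm}

\begin{proof}
By Theorem \ref{filtered} and Remark \ref{cited}(2), we only have to treat reflexive coequalizers. Let $p_0,p_1:A'\to A$ have a common section $\sigma$ and the coequalizer $\pi:A\to B$. We know that $F(\pi)$ is surjective. Given $v\in F(A)$ with $F(\pi)v=0$, we must show that $v$ lies in the image of $F(p_1)-F(p_0)$.

Let $Z\in\Mod^I(R)$ be the kernel of $p_0$. Since $B$ is the cokernel of $p_1-p_0$ as a module, we have $\ker\pi=p_1(Z)$. Consider the coproduct $C=A\sqcup T(Z)$. The section $\sigma$ and the inclusion of $Z$ define a homomorphism $h:C\to A'$. Put $d_i=p_ih$. Both $d_0$ and $d_1$ are the identity on $A$; on $Z$ they are $0$ and $p_1$, respectively. Give $C$ the $\IN$-grading with $A$ in degree $0$ and $Z$ in degree $1$. Then $F(C)=\bigoplus_{n\geq0}F(C)_n$. Since $d_0$ is graded for the trivial grading on $A$, we have
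\begin{equation}\label{d0}
F(d_0)\bigl(F(C)_n\bigr)=0\qquad(n\geq1).
\end{equation}

Now form the algebra
\[D=C[t]/\bigl(tz-p_1(z):z\in Z\bigr)\]
over $R[t]$. It is $\IZ$-graded with $t$ in degree $-1$. At $t=1$, the homomorphism $C[t]\to D$ specializes to $d_1:C\to A$. At $t=0$, the algebra $D$ specializes to $B\sqcup T(Z)$, and the map from $A$ to it factors through $\pi$.

Let $\bar v\in F(D)$ be the image of $v$. It has degree $0$, and it vanishes in $F(D)/tF(D)=F(B\sqcup T(Z))$. Thus $\bar v=tw$, where we may take $w$ homogeneous of degree $1$. By Lemma \ref{surj} over $R[t]$, the graded map $F(C)[t]\to F(D)$ is surjective. So $w$ is the image of an element of degree $1$, that is, of a finite sum
\[\sum_{n\geq1}c_nt^{n-1},\qquad c_n\in F(C)_n.\]
Put $c=\sum_{n\geq1}c_n$. Setting $t=1$ gives $v=F(d_1)c$, whereas $F(d_0)c=0$ by \eqref{d0}. Hence $v=(F(p_1)-F(p_0))(F(h)c)$.
\end{proof}

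\begin{cor}\label{free}
Every theory $T$ preserves sifted colimits, and restriction is an equivalence $\Qcoh(\Alg_T)\iso\Qcoh(\Free_T)$.
\end{cor}

\begin{proof}
The identity theory satisfies our standing assumption, so Theorem \ref{sifted} applies to the components $\Mod^I\to\Mod$ of $T$. This proves the first claim. Given an operation on $\Free_T$, extend its functors $F_R$ by Remark \ref{cited}(3). Both $A\mapsto F_R(A)_S$ and $A\mapsto F_S(A_S)$ preserve sifted colimits. So the base change isomorphisms extend uniquely, and uniqueness implies their coherence. Morphisms of operations extend uniquely for the same reason. By Theorem \ref{sifted}, every operation on $\Alg_T$ is the extension of its restriction.
\end{proof}

\section{Representations of automorphism groups}\label{sec:aut}

\begin{defi}
Let $X$ be a countable set of coloured generators, with infinitely many of each colour, and let $P$ be the free $T$-algebra on $X$ over $k$. We put
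\[E(R)=\End(P_R),\qquad G(R)=G_T(R)=\Aut(P_R).\]
A \emph{representation} of $G$ is a $k$-module $W$ with $R$-linear actions of $G(R)$ on $W_R$, natural in $R$. These form a category $\Rep(G)$, and $\Rep(E)$ is defined in the same way. Notice that $\Rep(G)=\Qcoh(BG)$, where $BG\subseteq\Alg_T^{\simeq}$ is the full subprestack with the objects $P_R$.
\end{defi}

For a finite set $J\subseteq X$, let $P_J$ be the free algebra on $J$. It is a retract of $P$, and every element of $P_R$ lies in some $(P_J)_R$. We write $e_J\in E(k)$ for the idempotent which fixes $J$ and sends the other generators to $0$.

\begin{defi}
Let $W\in\Rep(G)$. A finite set $J\subseteq X$ \emph{supports} $w\in W_R$ if, for every commutative $R$-algebra $S$, every $g\in G(S)$ which fixes $J$ pointwise also fixes $w$. In this case $gw$ only depends on $g|_J$, for arbitrary $g\in G(S)$.
\end{defi}

\begin{lemma}\label{support}
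If $W\in\Rep(G)$, every element of $W_R$ has a finite support. If $W\in\Rep(E)$, then $W$ is the directed union of its summands $e_JW$.
\end{lemma}

\begin{proof}
Write $X$ as an increasing union of finite sets $J_n$. For the first claim it suffices to consider $w\in W$. If no $J_n$ supports $w$, there are rings $S_n$ and elements $g_n\in G(S_n)$ which fix $J_n$ pointwise and move $w$. Let $S=k\oplus\bigoplus_nS_n$ be the $k$-algebra obtained by adjoining a unit to $\bigoplus_nS_n$. For every $k$-module $M$, the projections from $S$ to $k$ and to the $S_n$ identify $M_S$ with the set of all
\[(m,(m_n))\in M\times\prod_nM_{S_n}\quad\text{such that } m_n=m\otimes1\text{ for almost all }n.\]
Each generator is fixed by almost all $g_n$. Hence $(\id,(g_n))$ defines an element $g\in E(S)$, and $(\id,(g_n^{-1}))$ defines its inverse. The element $gw\in W_S$ has the components $(w,(g_nw))$. So $g_nw=w$ for almost all $n$, a contradiction.

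For the second claim, apply the same construction to $S_n=k$ and $g_n=e_{J_n}$. It shows that $e_{J_n}w=w$ for almost all $n$.
\end{proof}

\begin{thm}\label{monoid}
The restriction functor $\Rep(E)\to\Rep(G)$ is an isomorphism of categories.
\end{thm}

\begin{proof}
Let $W\in\Rep(G)$. We will define $\phi*w$ for $\phi\in E(R)$ and $w\in W_R$ by deforming $\phi$ into an automorphism.

Let $J$ support $w$, and choose a finite set $J'\supseteq J$ with $\phi(J)\subseteq(P_{J'})_R$. A \emph{fresh system} is a family of distinct generators $z_x\notin J'$, indexed by $x\in J$, where $z_x$ has the colour of $x$. Define $\phi_t\in E(R[t])$ by
\[\phi_t(x)=\phi(x)+tz_x\quad(x\in J),\qquad\phi_t(x)=\phi(x)\quad(x\in X\setminus J).\]
There is an automorphism $g\in G(R[t^{\pm1}])$ which agrees with $\phi_t$ on $J$. Namely, first exchange each $x\in J$ with $z_x$. Then apply the automorphism which sends $z_x$ to $tz_x+\phi(x)$ and fixes the other generators.

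We claim that $gw\in W_R[t^{\pm1}]$ lies in $W_R[t]$, and that its constant term does not depend on the fresh system. Take a second fresh system $(z'_x)$ disjoint from the first. By the construction just given, the assignment
\[x\mapsto\phi(x)+tz_x+t'z'_x\qquad(x\in J)\]
extends to an automorphism over $R[t^{\pm1},t']$, and also to one over $R[t,t'^{\pm1}]$. Since $J$ supports $w$, the two images of $w$ agree in $W_R[t^{\pm1},t'^{\pm1}]$. Thus they lie in
\[W_R[t^{\pm1},t']\cap W_R[t,t'^{\pm1}]=W_R[t,t'].\]
Setting $t'=0$ gives $gw$, and setting $t=0$ gives the corresponding element for $(z'_x)$. This proves the claim, because any two fresh systems are disjoint from a third.

Let $\phi*w$ be the constant term of $gw$. An automorphism $g$ constructed for a larger support also serves for $J$, so $\phi*w$ is independent of $J$ and $J'$. It is linear in $w$, it is natural in $R$, and it only depends on $\phi|_J$.

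Suppose that $\phi$ is invertible. Choose a colour-preserving bijection from $X$ to $X\setminus\{z_x:x\in J\}$ which is the identity on $J'$. Transport $\phi$ along it, and extend the result by fixing every $z_x$. This gives $h\in G(R)$ which agrees with $\phi$ on $J$. Let $u_t\in G(R[t])$ send $x$ to $x+tz_x$ for $x\in J$ and fix the other generators. Then we may take $g=hu_t$, and we obtain
\begin{equation}\label{agree}
\phi*w=hw=\phi w.
\end{equation}

Now let $\phi,\psi\in E(R)$ be arbitrary, with $\phi_t$ and $g$ as above. Choose a finite set $K$ which supports $\phi_t*w\in W_{R[t]}$ and satisfies $\phi_t(J)\subseteq(P_K)_{R[t]}$. Deform $\psi$ on $K$ to $\psi_s\in E(R[s])$, and let $g'\in G(R[s^{\pm1}])$ agree with $\psi_s$ on $K$. Then $\psi_s\phi_t$ and $g'g$ agree on $J$. By \eqref{agree}, over $R[s^{\pm1},t^{\pm1}]$ we have
\[\psi_s*(\phi_t*w)=g'gw=(\psi_s\phi_t)*w.\]
The outer terms are defined over $R[s,t]$, so they are already equal in $W_R[s,t]$. Setting $s=t=0$ gives $\psi*(\phi*w)=(\psi\phi)*w$. Thus $*$ is an action of $E$ which extends the action of $G$.

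Morphisms in $\Rep(G)$ preserve supports, and so they commute with $*$. Finally, suppose that an action of $E$ extending that of $G$ is given. By Lemma \ref{support} we may choose $J$ with $e_Jw=w$. Then $\phi_tw=\phi_te_Jw=ge_Jw=gw$, and setting $t=0$ gives $\phi w=\phi*w$. So the extension is unique.
\end{proof}

\begin{cor}\label{group}
The functor $\Qcoh(\Alg_T)\to\Rep(G)$, $F\mapsto F_k(P)$, is an equivalence.
\end{cor}

\begin{proof}
By Theorem \ref{monoid} we may replace $G$ by $E$. Given $W\in\Rep(E)$, we define an operation on $\Free_T$ by $F_R((P_J)_R)=(e_JW)_R$. A homomorphism $(P_J)_R\to(P_{J'})_R$ acts through the element $P_R\to(P_J)_R\to(P_{J'})_R\to P_R$ of $E(R)$. Extend $F$ to $\Alg_T$ by Corollary \ref{free}. Then $F_k(P)=\colim_Je_JW=W$ by Lemma \ref{support}. This is equivariant, because every $\phi\in E(R)$ maps $(P_J)_R$ into some $(P_{J'})_R$. Conversely, for every operation $F$ the inclusion of the retract $P_J$ identifies $F_k(P_J)$ with $e_JF_k(P)$. So this construction recovers $F$ on $\Free_T$, hence on $\Alg_T$.
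\end{proof}

\section{Classification of operations}\label{sec:class}

\begin{defi}
Let $\Gamma^n_I$ be the $k$-linear category whose objects are the finite free objects of $\Mod^I(k)$, and whose modules of morphisms are
\[\Gamma^n\Hom(M,N)=\bigl(\Hom(M,N)^{\otimes n}\bigr)^{\Sigma_n}.\]
Composition is defined factorwise, and we write $\gamma_n(h)=h^{\otimes n}$. A \emph{strict polynomial functor} of degree $n$ is a linear functor $\Gamma^n_I\to\Mod(k)$. We let $\mathsf{P}$ be the product over all $n\geq0$ of the categories of these functors. This is a Grothendieck abelian category.
\end{defi}

The next lemma combines Corollary \ref{free} with a standard description of strict polynomial functors \cite{FS97,SFB97}, whose proof we recall.

\begin{lemma}\label{strict}
There is an equivalence $\Qcoh(\Mod^I)\simeq\mathsf{P}$.
\end{lemma}

\begin{proof}
By Corollary \ref{free} it suffices to describe operations $F$ on finite free objects. Let $M,N$ be finite free over $k$, and put $H=\Hom(M,N)$. By the Yoneda Lemma, the action of $F$ on the homomorphisms $M_R\to N_R$, for all $R$, is given by a linear map
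\[F_k(M)\to F_k(N)\otimes_k\Sym(H^\vee).\]
Equivalently, there are linear maps $F^n:\Gamma^nH\to\Hom(F_k(M),F_k(N))$ such that each element of $F_k(M)$ is killed by the images of almost all $F^n$, and $F_R(h)=\sum_nF^n(\gamma_n(h))$. Compare bidegrees in the equation $F(gh)=F(g)F(h)$ for the universal pair $(g,h)$. This shows that functoriality amounts to
\[F^m(a)F^n(b)=0\quad(m\neq n),\qquad F^n(a)F^n(b)=F^n(ab),\qquad\sum_nF^n(\gamma_n(\id))=\id.\]
So $F_k$ is the direct sum of the images of the idempotents $F^n(\gamma_n(\id))$, and the $n$-th summand is a linear functor on $\Gamma^n_I$. Conversely, the same formulas turn a sequence of such functors into an operation. A morphism of operations is a family of maps commuting with all $F^n$.
\end{proof}

\begin{defi}
Identify $\mathsf{P}$ with $\Qcoh(\Mod^I)$. Precomposition with a theory $T$ is a monad $V\mapsto V\circ T$ on $\mathsf{P}$. It is linear and cocontinuous, since colimits of operations are pointwise. Its algebras are called \emph{right $T$-modules}, and they form a category $\RMod(T)$. For a right $T$-module $V$ and a $T$-algebra $A$, we let $V\circ_TA$ be the coequalizer of the two maps $V(T(A))\rightrightarrows V(A)$ given by the structures of $V$ and of $A$. This is an operation in $A$.
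\end{defi}

\begin{thm}\label{main}
For every theory $T$ over $k$, the functor $V\mapsto V\circ_T\square$ and the restriction functors are equivalences
\[\RMod(T)\iso\Qcoh(\Alg_T)\iso\Qcoh(\Alg_T^{\simeq})\iso\Rep(G_T).\]
These categories are Grothendieck abelian.
\end{thm}

\begin{proof}
The second functor is an equivalence by Theorem \ref{functorial}, and then the third is one by Corollary \ref{group}. For an operation $F$ on $\Alg_T$, put $V_F(M)=F(T(M))$. The homomorphisms $T(T(M))\to T(M)$ make this a right $T$-module. Every algebra $A$ is the reflexive coequalizer of $T(T(A))\rightrightarrows T(A)$, so Theorem \ref{sifted} gives a natural isomorphism $V_F\circ_TA\cong F(A)$. Conversely, for a right module $V$ the diagram
\[V(T(T(M)))\rightrightarrows V(T(M))\to V(M)\]
is a split coequalizer. It gives an isomorphism of right modules $V\circ_TT(M)\cong V(M)$. Hence the first functor is an equivalence.

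The forgetful functor $\RMod(T)\to\mathsf{P}$ creates limits and colimits, because the monad is cocontinuous. So $\RMod(T)$ is abelian with exact filtered colimits. The free right modules on a set of generators of $\mathsf{P}$ generate it.
\end{proof}

\begin{cor}\label{morita}
For two theories $T$ and $T'$, the restriction functors
\[[\Alg_T,\Alg_{T'}]\to[\Alg_T^{\simeq},\Alg_{T'}]\to[BG_T,\Alg_{T'}]\]
are equivalences. In particular, if $\Alg_T^{\simeq}$ and $\Alg_{T'}^{\simeq}$ are equivalent, or if the group functors $G_T$ and $G_{T'}$ are isomorphic, then $\Alg_T$ and $\Alg_{T'}$ are equivalent.
\end{cor}

\begin{proof}
Let $I'$ be the set of colours of $T'$. For any prestack $\X$, the category $[\X,\Alg_{T'}]$ consists of the algebras over the monad $F\mapsto T'\circ F$ on $\Qcoh(\X)^{I'}$. Restriction commutes with this monad, so the first claim follows from Theorem \ref{main}. Under either hypothesis, the given equivalence and its inverse extend to operations between $\Alg_T$ and $\Alg_{T'}$. Their composites restrict to the inclusions up to isomorphism, so they are isomorphic to the identities.
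\end{proof}

We turn to operads. Let $\IP_I$ be the groupoid of finite $I$-coloured sets. For $c\in\IP_I$ and $M\in\Mod^I(R)$, let $M^{\otimes c}$ be the tensor product of the components of $M$ indexed by the colours of the elements of $c$. A functor $V:\IP_I^{\op}\to\Mod(k)$ defines the \emph{Schur operation} $\SS_V(M)=\int^cV(c)\otimes_kM^{\otimes c}$. On finite free modules, the following lemma is classical Schur--Weyl duality; compare \cite{M80}.

\begin{lemma}\label{schur}
If $k$ is a $\IQ$-algebra, $V\mapsto\SS_V$ is an equivalence $[\IP_I^{\op},\Mod(k)]\iso\mathsf{P}$.
\end{lemma}

\begin{proof}
Let $\IP_{I,n}\subseteq\IP_I$ consist of the sets with $n$ elements. For $M$ finite free, let $M^{(n)}$ be the functor $c\mapsto M^{\otimes c}$ on $\IP_{I,n}$. We have
\[\Hom(M^{(n)},N^{(n)})=\bigoplus_{\sum_in_i=n}\ \bigotimes_{i\in I}\Hom_{\Sigma_{n_i}}(M_i^{\otimes n_i},N_i^{\otimes n_i})=\Gamma^n\Hom(M,N),\]
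and $\gamma_n(h)$ corresponds to $h^{(n)}$. So $\Gamma^n_I$ is a full subcategory of $[\IP_{I,n},\Mod(k)]$. Its objects are finitely generated projective, since $n!$ is invertible. If $M$ is free on the coloured set $c$, the functor represented by $c$ is a direct summand of $M^{(n)}$. Thus every finitely generated projective object is a summand of a finite sum of objects of $\Gamma^n_I$. By Morita theory, $V\mapsto\int^cV(c)\otimes_kM^{\otimes c}$ is an equivalence from functors on $\IP_{I,n}^{\op}$ to linear functors on $\Gamma^n_I$. Now take the product over $n$.
\end{proof}

An operad $\O$ has an associated PROP $\W$. Its objects are the finite coloured sets. A morphism $c\to d$ is a linear combination of maps $c\to d$ whose fibres are decorated with operations of $\O$. Right $\O$-modules are the same as linear functors $V:\W^{\op}\to\Mod(k)$, and $V\circ_\O A=\int^{c\in\W}V(c)\otimes_kA^{\otimes c}$; see \cite{KM01,F09}. For the operad of unital commutative algebras, $\W$ is the linearization of $\FinSet$.

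\begin{thm}\label{operad}
Suppose that $k$ is a $\IQ$-algebra, and let $\O$ be an $I$-coloured operad in $\Mod(k)$. Then $V\mapsto V\circ_\O\square$ gives equivalences of tensor categories
\[\RMod(\O)\simeq\Qcoh(\Alg_\O)\simeq\Qcoh(\Alg_\O^{\simeq})\simeq\Rep(G_\O).\]
\end{thm}

\begin{proof}
The theory of $\O$ is $T=\SS_\O$. The composition product of symmetric sequences satisfies $\SS_{V\circ\O}\cong\SS_V\circ\SS_\O$, compatibly with associativity and units \cite[Chapter 2]{F09}; colours do not affect these formulas. Hence Lemma \ref{schur} identifies $\RMod(\O)$ with $\RMod(T)$, and $V\circ_\O A$ with $\SS_V\circ_TA$. Apply Theorem \ref{main}. The functor takes Day convolution to the pointwise tensor product, because $c\mapsto A^{\otimes c}$ is a symmetric monoidal functor on $\W$.
\end{proof}

\begin{rem}
For a second operad $\O'$, the $\O'$-algebras in $\RMod(\O)$ are the $\O'$-$\O$-bimodules \cite[Chapter 9]{F09}. So in characteristic zero every operation $\Alg_\O^{\simeq}\to\Alg_{\O'}$ comes from a bimodule, unique up to isomorphism. This is a non-linear Eilenberg--Watts Theorem in which base change replaces both functoriality and cocontinuity.
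\end{rem}

\begin{ex}\label{frob}
Suppose that a prime $p$ is not invertible in $k$. Let $\phi:R\to R/p$ be the $p$-th power map. Then the Frobenius twist $F_R(A)=A\otimes_{R,\phi}R/p$ is an operation on $\CAlg$. Assume that it comes from a functor $V$ on $\FinSet^{\op}$. Evaluating on $\Sym(M)$ and taking components of degree $p$ gives
\[V(p)\otimes_{k[\Sigma_p]}M^{\otimes p}\cong M\otimes_{R,\phi}R/p.\]
For $M=k^p$, the part of weight $(1,\dotsc,1)$ is $V(p)$ on the left and zero on the right. So the left side vanishes for all $M$, contradicting $k/p\neq0$. Hence $[\FinSet^{\op},\Mod(k)]\to\Qcoh(\CAlg)$ is an equivalence exactly when $k$ is a $\IQ$-algebra.
\end{ex}

\section{Stacky tensor categories}\label{sec:stacky}

An object $C$ of a tensor category $\C$ defines the operation $x\mapsto x(C)$ on $\SPEC(\C)$. As in \cite{B14,B16}, we call $\C$ \emph{stacky} if the resulting functor $\C\to\Qcoh(\SPEC(\C))$ is an equivalence. A prestack $\X$ is \emph{tensorial} if $\X\to\SPEC(\Qcoh(\X))$ is an equivalence. Example \ref{spec} and Theorems \ref{functorial} and \ref{filtered} give the following.

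\begin{cor}\label{allC}
For every tensor category $\C$, restriction is an equivalence $\Qcoh(\SPEC(\C))\iso\Qcoh(\SPEC(\C)^{\simeq})$, and all operations $\SPEC(\C)\to\Mod$ preserve filtered colimits. In particular, a tensorial prestack $\X$ is recovered from its groupoids as $\SPEC(\Qcoh(\X^{\simeq}))$.
\end{cor}

Let $\O$ be an $I$-coloured operad in a locally presentable tensor category $\C$. Its right modules in $\C$ are the $\C$-enriched presheaves on its PROP. They form a locally presentable tensor category $\RMod_\C(\O)$ under convolution. By the universal property of convolution \cite{IK86}, this category is obtained from $\C$ by freely adjoining an $\O$-algebra. That is, a tensor functor $\RMod_\C(\O)\to\Mod(R)$ is a pair $(x,A)$, where $x:\C\to\Mod(R)$ is a tensor functor and $A$ is an algebra over $x(\O)$. It sends $V$ to $x(V)\circ_{x(\O)}A$.

\begin{thm}\label{relative}
Suppose that $k$ is a $\IQ$-algebra. If $\C$ is a locally presentable stacky tensor category and $\O$ is an $I$-coloured operad in $\C$, then $\RMod_\C(\O)$ is stacky.
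\end{thm}

\begin{proof}
Put $\D=\RMod_\C(\O)$, $\X=\SPEC(\C)^{\simeq}$ and $\Y=\SPEC(\D)^{\simeq}$. By Corollary \ref{allC} we have $\C\simeq\Qcoh(\X)$, and it suffices to prove $\D\simeq\Qcoh(\Y)$.

Let $F\in\Qcoh(\Y)$ and $x\in\X(R)$. Then $A\mapsto F_S(x_S,A)$ is an operation $F_x$ on $\Alg_{x(\O)}^{\simeq}$ over the base ring $R$. Giving $F$ is the same as giving all $F_x$, compatibly with isomorphisms of $x$ and with restriction from $R$-algebras to $S$-algebras. By Theorem \ref{operad} over $R$, the operation $F_x$ corresponds to a right $x(\O)$-module $V_x$ in $\Mod(R)$. Restriction to $S$-algebras corresponds to $V_x\mapsto(V_x)_S$. Therefore $\Qcoh(\Y)$ is the category of families $(V_x)$ of right modules which are compatible with isomorphisms and base changes.

Right modules are defined by colimits and tensor products, and these are pointwise in $\Qcoh(\X)$. So such a family is a right $\O$-module in $\Qcoh(\X)\simeq\C$. The resulting equivalence $\D\to\Qcoh(\Y)$ sends $V$ to $(x,A)\mapsto x(V)\circ_{x(\O)}A$, so it is the canonical functor.
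\end{proof}

\begin{ex}
Let $k$ be a $\IQ$-algebra. For $\C=\Mod(k)$ we find that $\RMod(\O)$ is stacky and $\Alg_\O$ is tensorial, for every operad $\O$. In particular this holds for $[\FinSet^{\op},\Mod(k)]$ and $\CAlg$, as asked in \cite{B16}. We may also start with $\C=\Qcoh(Z)$ for a quasi-compact quasi-separated $k$-scheme $Z$, which is stacky by \cite{BC14}, and we may iterate the construction.
\end{ex}

\begin{rem}
Operads cannot be replaced by arbitrary PROPs. Over $\IQ$, consider the tensor category freely generated by a dualizable object of dimension $1/2$. It is not zero, but it has no tensor functor to $\Mod(R)$ for $R\neq0$, because projective modules over fields have integral rank. So it is not stacky. Corollary \ref{allC} applies to all PROPs, but we do not know which of them give stacky categories, not even in the case of coalgebras.
\end{rem}

\end{document}
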